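\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof: }}{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Beaded Graphs and Morita's Classes for the Mapping Class Group in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Morita used the abelianization of one of Kontsevich's Lie algebras to construct cycles for mapping class groups, and Conant showed that a series of these cycles in genus one is nontrivial. We prove that the construction gives nontrivial classes in every genus $g\geq 1$. If $k\equiv 1 \bmod 4$ and $k\geq 3g+2$, it yields a nonzero class in $H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}$ exactly when $m\geq k-g+1$, and the resulting classes span a space whose dimension has order $k^{g-1}$. For $g\geq 2$ there is a second series, in degrees $k\equiv 2\bmod 4$. We also show that for $m\geq 2k+2$ the classes span precisely the part of the homology of lowest possible weight.
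\end{abstract}

\section{Introduction}
The rational cohomology of the mapping class group is known in the stable range \cite{MW}, but explicit classes outside that range are hard to come by. Let $\mathbf M^m_g$ be the pure mapping class group of a genus $g$ surface with $m>0$ punctures. Kontsevich \cite{Kon} (see \cite{CV} for details) assembled the coinvariants $H_*(\mathbf M^m_g;\Q)_{\mathfrak S_m}$ into the primitive invariant cohomology of a Lie algebra $\mathfrak a^+_\infty$ of symplectic derivations. Morita \cite{Mor} found an abelian quotient
$$\mathfrak a^+_\infty\longrightarrow S^3V\oplus\ext^3V\oplus\ext^2V/\Q\omega_0,$$
which Morita, Sakasai and Suzuki \cite{MSS} later showed to be the whole abelianization (see also \cite{CKV}). Invariant cochains on the quotient pull back to cocycles, and Morita asked which part of the homology of mapping class groups arises from them. We denote this part by
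$$\Mor_k(g,m)\subset H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}.$$
The last summand alone supplies one cycle for each $k=5,9,13,\ldots$, lying in $\Mor_k(1,k)$. The main theorem of Conant \cite{Con} says that these cycles are nonzero.

Here we extend Conant's theorem to every genus. We show that
$$\Mor_k(g,m)\neq 0\quad\text{for all}\quad g\geq 1,\quad k\geq 3g+2,\quad k\equiv 1\bmod 4,\quad m\geq k-g+1 .$$
The bound on $m$ is optimal. Some linear bound on $k$ is also needed, since $\Mor_k(g,m)=0$ for $0<k<2g$. When $g\geq 2$ we obtain nonzero classes in the degrees $k\equiv 2\bmod 4$ with $k\geq\max(14,4g+2)$ as well. In both series the dimension has exact order $k^{g-1}$ for fixed $g$ (Theorem~\ref{main}). Many of the classes are given by a single graph (Corollary~\ref{explicit}), and every primitive weight system of knot theory with $g\geq 2$ loops detects one of them (Corollary~\ref{jacobi}). Finally, we answer Morita's question when there are enough punctures: for $g\geq1$ and $m\geq 2k+2$, the space $\Mor_k(g,m)$ is the weight $-2k$ part of the homology in the sense of mixed Hodge theory (Theorem~\ref{weight}).

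Our starting point is that Morita's cycles are tori of commuting Dehn twists. For his classes in the homology of $\operatorname{Out}(F_n)$, the analogous fact is proved in \cite{CHKV}. Forgetting punctures takes us to the tori of pants decompositions, which Chan, Galatius and Payne \cite[Section 7]{CGP1}, \cite{CGP2} related to hairy graph homology. They computed this homology in genus one, and the two-loop hairy graph homology was computed by Conant, Costello, Turchin and Weed \cite{CCTW}. In general, Turchin and Willwacher \cite{TW} describe hairy graph homology by means of representations of $\operatorname{Out}(F_g)$ which are filtered by representations of $\operatorname{GL}_g(\Z)$. Our Proposition~\ref{phi} is an explicit form of the projection to an extreme piece of their filtration. When $k\geq 4g-3$ we then count planar ribbon structures, a method familiar from the theory of Vassiliev invariants \cite{BN,Das}. The range $3g+2\leq k<4g-3$ needs a different functional, which we evaluate using $\mathfrak{sl}_3$.

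Section 2 defines the cocycles on the ribbon graph complex and interprets them by Dehn twists. Section 3 passes to trivalent graphs with coefficients, and Section 4 proves the main theorem. Section 5 checks that our cocycles are Morita's.

The following cases are not settled here.

\medskip
{\bf Question:} What happens in large degrees $k\equiv 0,3\bmod 4$?
\medskip

By Corollary~\ref{jacobi}, vanishing for all $k\equiv 3\bmod 4$ with $k\geq 4g-1$ would imply the conjecture that rational Vassiliev invariants do not detect the orientation of knots. See \cite{Kup} for recent work on that conjecture.

\medskip
{\bf Question:} What is the least $k>0$ with $\Mor_k(g,m)\neq0$ for some $m$? Our results place it between $2g$ and $3g+5$.

\section{Ribbon graphs and Dehn twists}
We follow the conventions of \cite{Con}. An \emph{orientation} of a connected graph is an ordering of its vertices together with a direction on each edge, up to an even number of transpositions and reversals. The complex $r\mathcal G^m_g$ is spanned by the oriented ribbon graphs, with all valences at least $3$, which are spines of the genus $g$ surface $\Sigma^m_g$ with $m$ punctures. It is graded by the number of vertices, and its boundary operator contracts edges.

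\begin{theorem}[\cite{Har,Pen}, {\cite[Theorem 4]{CV}}]\label{ribbon}
$H^v(r\mathcal G^m_g)\cong H_{4g+2m-4-v}(\mathbf M^m_g;\Q)_{\mathfrak S_m}.$
\end{theorem}

We recall where the isomorphism comes from. The full mapping class group acts with finite stabilizers on a contractible complex $K$, dual to the ribbon graph decomposition of decorated Teichm\"uller space. It has a cell for each isotopy class of spines $X\subset\Sigma^m_g$. This cell is a product of associahedra, one for each vertex, and its faces are the expansions of $X$. The coinvariants of the rational cellular chains of $K$ form the cochain complex of $r\mathcal G^m_g$, and the cell of $X$ corresponds to a nonzero multiple of the characteristic function of $X$.

\begin{definition}\hspace{1em}
\begin{enumerate}
\item A \emph{bead} of a ribbon graph is a $4$-valent vertex together with a loop joining two opposite half-edges at it. A ribbon graph is \emph{beaded} if each of its vertices is either trivalent or a bead.
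\item For an oriented beaded graph $X$, let $\Theta_X$ be its characteristic function. We set $\Theta_X=0$ if $X=0$ in $r\mathcal G^m_g$.
\end{enumerate}
\end{definition}

Thus a beaded graph is made by threading beads onto a circle, or onto the edges of a trivalent ribbon graph. The circle with $k$ beads gives Conant's cocycle $\Theta_k$.

\begin{definition}\hspace{1em}
\begin{enumerate}
\item A \emph{multicurve} $\gamma=(\gamma_1,\ldots,\gamma_k)$ is a sequence of disjoint simple closed curves in $\Sigma^m_g$. Its \emph{pieces} are the components of its complement. Its \emph{dual graph} has a vertex for each piece, an edge for each curve, and an unlabeled \emph{hair} for each puncture. Hairs count towards valence, but are not called edges.
\item The Dehn twists about the $\gamma_i$ define a homomorphism $\Z^k\to\mathbf M^m_g$. Let $[\gamma]\in H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}$ be the image of the fundamental class, and let $\Ab_k(g,m)$ be the span of all these classes.
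\end{enumerate}
\end{definition}

The class $[\gamma]$ is alternating in the curves. It is zero if two curves are isotopic, or if one bounds a disk with at most one puncture. It depends only on the dual graph, the order of its edges, and the genera of the pieces. In particular, it is zero if these data have an automorphism which permutes the edges oddly, for instance if the dual graph has a double edge.

\begin{lemma}\label{torus}\hspace{1em}
\begin{enumerate}
\item Let $X\subset\Sigma^m_g$ be a beaded spine, and let $\gamma$ consist of the loops of its $k$ beads. Then $\Theta_X$ is a cocycle, and its class is a nonzero rational multiple of $[\gamma]$.
\item Let $\gamma$ be a multicurve whose pieces have negative Euler characteristic. Then $\gamma$ arises in this way if and only if every piece contains a puncture.
\end{enumerate}
\end{lemma}
\begin{proof}
The cell of $X$ is a $k$-cube, whose $i$th pair of opposite faces comes from the two expansions of the $i$th bead. In either expansion the circle $\gamma_i$ carries two trivalent vertices, with one edge leaving to each side of it. Sliding one vertex around $\gamma_i$, until it approaches the other from the opposite direction, shows that the two expansions differ by the Dehn twist about $\gamma_i$. The twist is supported near $\gamma_i$, so it identifies the two faces compatibly with the other coordinates of the cube. The translates of the cube therefore give a $\Z^k$-equivariant cellular map $\mathbb R^k\to K$. So the cube is a cycle in the coinvariants, and it represents $\pm[\gamma]$.

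Each piece of this $\gamma$ contains a component of $\Sigma^m_g\setminus X$, and hence a puncture. Conversely, suppose a piece has genus $h$, $d$ boundary circles and $p\geq1$ punctures. Choose a ribbon graph of genus $h$ with $p$ faces, $d$ univalent vertices, and all other vertices trivalent. (For a once-punctured annulus this is a single edge.) Attaching a loop at each univalent vertex gives a spine of the piece which contains its boundary. Now glue these spines along the loops, matching the vertices.
\end{proof}

\begin{definition}
Let $\Mor_k(g,m)\subset\Ab_k(g,m)$ be the span of the classes $[\Theta_X]$, where $X\in r\mathcal G^m_g$ is a beaded graph with $k$ beads.
\end{definition}

Proposition~\ref{compare} shows that this is the space of the introduction. Until then we assume $g,k\geq 1$.

We need some relations among the classes $[\gamma]$. Cut $\Sigma^m_g$ along all the curves except $\gamma_i$, and let $S$ be the component containing $\gamma_i$, with all of its ends regarded as punctures. Then $[\gamma]$ depends linearly on the class of the twist about $\gamma_i$ in the first rational homology of the pure mapping class group of $S$. (The twists about the ends can be ignored, since they are already among the other twists.) This homology group vanishes if $S$ has positive genus \cite{Kor}. If $S$ has genus $0$, and $T_I$ is a twist about a curve enclosing the set $I$ of punctures, then the abelianization of the pure braid group gives
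\begin{equation}\label{lantern}
[T_I]=\sum_{\{i,j\}\subset I}[T_{\{i,j\}}].
\end{equation}
For a sphere with four punctures this yields the \emph{IHX relation}: the three expansions of a $4$-valent vertex of a dual graph, each with its new edge placed first, add up to zero.

\begin{prop}\label{upper}
We have $\Mor_k(g,m)=0$ if $m<k-g+1$, and $\Ab_k(g,m)=0$ if $k<2g$. There is a constant $C_g$ such that $\dim\Ab_k(g,m)\leq C_gk^{g-1}$ for all $k$ and $m$.
\end{prop}
\begin{proof}
The dual graph has first Betti number, or \emph{rank}, at most $g$. So there are at least $k-g+1$ pieces, and the first claim follows from Lemma~\ref{torus}.

By the discussion above, $\Ab_k(g,m)$ is spanned by multicurves whose pieces have genus $0$. Their dual graphs have rank $g$, and we may assume all valences are at least $3$. Choose a root vertex $*$ and a spanning tree. If a vertex $u\neq*$ has valence greater than $3$, apply (\ref{lantern}) to the tree edge leading from $u$ towards $*$, taking for $I$ the remaining half-edges and hairs at $u$. In each term, two of these stay at $u$ and the others move to its parent. The sum $\sum_v\operatorname{depth}(v)(\operatorname{val}(v)-3)$ decreases. We may therefore assume that all $k-g$ vertices other than $*$ are trivalent.

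If the class of such a graph is nonzero, there are no loops and no double edges. Thus at most $k-g$ edges meet $*$, and counting half-edges gives $2k\leq 4(k-g)$. That is, $k\geq 2g$.

For the last claim, let $G$ be the smallest connected subgraph containing $*$ and all cycles, with bivalent vertices other than $*$ suppressed. For fixed $g$ there are finitely many possibilities for $G$. The rest of the graph consists of trivalent rooted trees ending in hairs. Writing $x$ for a hair, a tree with three or more hairs contains a branch $((x,x),x)$ or $((x,x),(x,x))$. The first gives zero by IHX, and the second by an odd automorphism. Two trees $(x,x)$ at $*$ also give an odd automorphism. A tree $(x,x)$ on an edge of $G$ can be traded, by IHX, for two single hairs on that edge.

Now choose a spanning tree of $G$. At a vertex $v\neq*$ of $G$, IHX moves a hair from the tree edge leading towards $*$ onto the other two half-edges at $v$. Repeating this removes all hairs from the edges of the tree. Once we know $G$, and whether $*$ carries a tree $(x,x)$, the number of hairs on the remaining $g$ edges is determined by $k$, and the number at $*$ by $m$. The former can be distributed in at most $(k+1)^{g-1}$ ways.
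\end{proof}

Summing over all ways of forgetting one puncture defines the transfer
$$\partial\colon H_k(\mathbf M^{m+1}_g;\Q)_{\mathfrak S_{m+1}}\to H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}.$$
Let $\gamma$ be a multicurve with $r$ pieces on the closed surface, parallel and trivial curves being allowed. Write $[\gamma;t_1^{a_1}\cdots t_r^{a_r}]$ for the class obtained by putting $a_i$ punctures in the $i$th piece, and extend this linearly to polynomials. Then
\begin{equation}\label{transfer}
\partial[\gamma;P]=[\gamma;\delta P],\qquad \delta=\partial/\partial t_1+\cdots+\partial/\partial t_r.
\end{equation}

The group $H_k(\mathbf M^m_g;\Q)$ is the homology of the moduli space of curves, so it has a weight filtration $W$, with weights between $-2k$ and $-k$. For the complement of a normal crossings divisor in a smooth projective variety or orbifold, the weight spectral sequence \cite[Section 3.2]{Del} shows that $W_{-2k}H_k$ is spanned by the small tori around the strata of codimension $k$. In the Deligne--Mumford compactification these tori are the classes $[\gamma]$, so that
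\begin{equation}\label{deligne}
\Ab_k(g,m)=W_{-2k}H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}.
\end{equation}

\begin{theorem}\label{weight}
If $m\geq 2k+2$, then $\Mor_k(g,m)=W_{-2k}H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}$.
\end{theorem}
\begin{proof}
Let $B_l$ be the space of $l$ unordered distinct points on the closed surface $\Sigma_g$. Church \cite{Chu} proved that the transfer $H_i(B_{l+1};\Q)\to H_i(B_l;\Q)$ is an isomorphism for $l>i$. The Borel construction of $B_l$ over $B\operatorname{Diff}^+(\Sigma_g)$ is a classifying space for the full mapping class group with $l$ punctures. Comparing Serre spectral sequences, we see that $\partial^{k+1}$ is injective on $H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}$. So it is enough to prove that $\Mor_k(g,m)$ and $\Ab_k(g,m)$ have the same image under $\partial^{k+1}$.

By (\ref{transfer}) and Lemma~\ref{torus}, this holds if $\delta^{k+1}$ maps the forms of degree $m$ divisible by $t_1\cdots t_r$ onto all forms of degree $m-k-1$. Here $r\leq k+1$. Put $\ell=t_1+\cdots+t_r$. The dual statement is that a nonzero polynomial divisible by $\ell^{k+1}$ is not killed by $\partial^r/\partial t_1\cdots\partial t_r$. Write such a polynomial as $\ell^MP$, where $M\geq r$ and $\ell$ does not divide $P$. Its derivative is congruent to $M(M-1)\cdots(M-r+1)\,\ell^{M-r}P$ modulo $\ell^{M-r+1}$, and so it is nonzero.
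\end{proof}

\section{Hairy graphs}
From now on we write $n=k-3g+3$, and assume $n\geq2$.

\begin{definition}
A \emph{hairy graph} is a connected trivalent graph with unlabeled hairs, at most one at each vertex, and with an ordering of its edges. Let $\mathcal H_{g,n}$ be spanned by the isomorphism classes of hairy graphs of rank $g$ with $n$ hairs, subject to two relations. Reordering the edges multiplies a graph by the sign of the permutation, and IHX holds for every graph with one $4$-valent vertex, all other vertices trivalent, and at most one hair at each vertex.
\end{definition}

Such a hairy graph has $k$ edges, and is dual to a pants decomposition of $\Sigma^n_g$. The first part of the next result is essentially due to Chan, Galatius and Payne.

\begin{prop}\label{hairy}\hspace{1em}
\begin{enumerate}
\item Sending a hairy graph to the class of its pants decomposition gives an isomorphism $\mathcal H_{g,n}\cong\Ab_k(g,n)$.
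\item If $m\geq k-g+1$, then $\partial^{m-n}$ maps $\Mor_k(g,m)$ onto $\Ab_k(g,n)$.
\end{enumerate}
\end{prop}
\begin{proof}
The map in the first part is well-defined by Section 2. It is onto, because trees with several hairs can be eliminated as in the proof of Proposition~\ref{upper}. It remains to compare dimensions. By (\ref{deligne}) and \cite[Section 1]{CGP2}, $\Ab_k(g,n)$ is isomorphic to the $\mathfrak S_n$-coinvariants of the top cohomology $\widetilde H^{k-1}(\Delta_{g,n};\Q)$ of the tropical moduli space. The subcomplex of $\Delta_{g,n}$ where two markings coincide is contractible \cite[Theorem 1.1]{CGP2}, so we may use cellular cochains relative to it. These present the group by hairy graphs, modulo the relations of $\mathcal H_{g,n}$ and the relation that a graph with a loop is zero. The last relation is redundant. Indeed, in the IHX relation for the edge adjacent to a loop, the other two terms have double edges.

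For the second part, let $\gamma$ be the multicurve of a hairy graph. It has $n+2g-2=k-g+1$ pieces. On the closed surface, the $n$ pieces corresponding to vertices with hairs are annuli; let their variables be $t_1,\ldots,t_n$. If a monomial omits one of these variables, then two curves are isotopic and its class is zero. Choose a monomial $P$ of degree $m$ divisible by all the variables. Then $[\gamma;P]\in\Mor_k(g,m)$, and by (\ref{transfer}) its image under $\partial^{m-n}$ is a positive multiple of $[\gamma;t_1\cdots t_n]$.
\end{proof}

For $g=1$ the only hairy graph is the $k$-gon, and there are no IHX relations. Its automorphisms permute the edges evenly exactly when $k\equiv1\bmod4$, and we recover Conant's theorem. For the rest of this section let $g\geq2$. We will replace the hairs by coefficients.

\begin{definition}\label{defJ}\hspace{1em}
\begin{enumerate}
\item Let $(b,j)$ be the smallest pair of nonnegative integers with $2b-j=n-g$. Thus $j\leq1$ or $b=0$.
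\item For a $g$-dimensional vector space $H$, let $\mathcal E\in H^*\otimes H$ be the identity, and let $Q(H)$ be the part of bidegree $(b,j)$ of the algebra $\big(S(H^*)\otimes\ext H\big)/(\mathcal E)$. Explicitly, $Q(H)$ is
$$S^bH^*\ \ (j=0),\qquad (S^bH^*\otimes H)/(S^{b-1}H^*\cdot\mathcal E)\ \ (j=1),\qquad \ext^jH\ \ (b=0).$$
\item Let $\mathcal J_{g,n}$ be spanned by symbols $G\otimes q$, where $G$ is an oriented connected trivalent graph of rank $g$ without hairs, and $q\in Q(H_1(G;\Q))$. The symbols are linear in $q$, invariant under isomorphism, and change sign with the orientation. They satisfy the IHX relation $\sum_{i=1}^3G_i\otimes q=0$. Here the $G_i$ are the expansions of an oriented graph whose first vertex is $4$-valent, the new edge runs from vertex $1$ to vertex $2$, and the groups $H_1(G_i)$ are identified by contracting it.
\end{enumerate}
\end{definition}

A directed edge $e$ of $G$ defines an element $p_e\in H_1(G;\Q)^*$, which takes a cycle to its coefficient on $e$. Deleting the hairs of a hairy graph $\Gamma$ and suppressing bivalent vertices leaves a trivalent graph $G$, the \emph{core} of $\Gamma$. We write $n_e$ for the number of hairs on the edge $e$ of $G$.

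\begin{prop}\label{phi}
There is a surjection $\Phi\colon\mathcal H_{g,n}\to\mathcal J_{g,n}$ with the following property. Suppose that $G_0\subset G$ is a connected subgraph of rank $j$ containing all vertices, that $n_e=2b_e$ on the edges of $G_0$, and that $n_e=2b_e+1$ on the other edges. Then
\begin{equation}\label{value}
\Phi(\Gamma)=G\otimes\Big(\prod_ep_e^{b_e}\otimes z\Big),
\end{equation}
where $z$ is a generator of the line $\ext^jH_1(G_0;\Q)$.
\end{prop}
\begin{proof}
Let $C$ be the space of rational $1$-chains of $G$, let $H=H_1(G;\Q)\subset C$, and put $\Lambda=S(H^*)\otimes\ext C$. For a half-edge $h$, let $e_h\in C$ be its edge, directed so as to begin with $h$, and put $p_h=p_{e_h}$. Let $\iota_h$ be the odd derivation of $\ext C$ which sends $e_h$ to $1$ and kills the other edges. Define
$$D_h=\iota_h+p_h\,e_h\wedge{}.$$
This is the usual odd derivative of supersymmetry: $D_h^2=p_h$. For the other half $\bar h$ of the same edge we have $D_{\bar h}=-\iota_h+p_h\,e_h\wedge{}$. So the operators of any two distinct half-edges anticommute. Let $D_v$ and $\iota_v$ be the sums of the $D_h$ and of the $\iota_h$ over the half-edges at a vertex $v$. Since the $p_h$ at $v$ add up to zero,
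\begin{equation}\label{Dv}
D_v^2=0,\qquad D_uD_v=-D_vD_u,\qquad \sum_vD_v=2\,\mathcal E\wedge{}.
\end{equation}

\emph{Definition of $\Phi$.} Order the vertices $v_1,\ldots,v_N$ of $G$ and direct its edges. This orients $G$. Order the edges of $G$ as well. Each edge $e$ is divided into $n_e+1$ edges of $\Gamma$, and listing these along $e$ gives an order on the edges of $\Gamma$. Put
$$F=\pm\prod_eD_e^{n_e}(e),\qquad \widehat F=D_{v_{N-1}}\cdots D_{v_1}F.$$
Here $D_e$ is the operator of the initial half of $e$, and the sign compares this order of the edges of $\Gamma$ with the given one. Note that $D_e^{2i}(e)=p_e^i\,e$ and $D_e^{2i+1}(e)=p_e^i$.

Give $H^*$ weight $2$ and $C$ weight $-1$. Each $D_h$ has weight $1$, so $\widehat F$ has weight $n-(3g-3)+(2g-3)=n-g$. Let $q$ be its component in $S^bH^*\otimes\ext^jC$. By the choice of $(b,j)$, there is no component of smaller exterior degree. For $v\neq v_N$ we have $D_v\widehat F=0$, and hence $\iota_vq=0$. The linear forms $\iota_v$ with $v\neq v_N$ cut out $H$ in $C$, so $q\in S^bH^*\otimes\ext^jH$. We set $\Phi(\Gamma)=G\otimes q$. Since $j\leq 1$ or $b=0$, the class of $q$ in $Q(H)$ depends only on $\widehat F$ modulo $\mathcal E\Lambda$.

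\emph{Independence of the choices.} The factor $D_e^{n_e}(e)$ has the parity of $n_e+1$, so the order of the edges of $G$ does not matter. Reversing $e$ multiplies this factor by $-(-1)^{n_e(n_e+1)/2}$, and it permutes the edges of $\Gamma$ with sign $(-1)^{n_e(n_e+1)/2}$. Thus $F$ changes sign, as does the orientation of $G$. By (\ref{Dv}), exchanging two consecutive vertices changes the sign of $\widehat F$ modulo $\mathcal E\Lambda$, and again the orientation of $G$ changes too.

\emph{IHX at a vertex with a hair.} Here a hair sits at a vertex $v$ of $G$, and the three expansions move it onto the three half-edges $h$ at $v$. Let $F'$ be formed from the unexpanded graph, ignoring this hair. We claim that the expansion along $h$ has $F=D_hF'$. To check this we may direct the edge so that $h$ is its initial half. The sign of moving the new edge from the first place to its own place is then the sign of moving $D_h$ past the preceding factors, as required. So the three elements $F$ add up to $D_vF'$. Taking $v=v_1$, the elements $\widehat F$ add up to zero by (\ref{Dv}).

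\emph{IHX at a vertex without a hair.} Here the unexpanded graph has a core $G'$ with a $4$-valent vertex $v'$, which we number first. Form $\Lambda'$, $F'$ and $\widehat F'$ from it by the same formulas. In each expansion let the new edge $e$ run from $v_1$ to $v_2$, so that $F=e\wedge F'$. The map $\Lambda\to\Lambda'$ which kills $e$ takes $D_{v_1}F$ to $F'$. It intertwines $D_{v_1}+D_{v_2}$ with $D_{v'}$, and commutes with the other $D_v$. Since $D_{v_2}D_{v_1}=(D_{v_1}+D_{v_2})D_{v_1}$, it takes $\widehat F$ to $\widehat F'$. On $H$ it is the contraction isomorphism. The three expansions therefore have the same coefficient $q$, and their images add up to an IHX relation of $\mathcal J_{g,n}$.

\emph{Surjectivity.} In the situation of (\ref{value}), $F$ is $\pm\prod p_e^{b_e}$ times the wedge of the edges of $G_0$. Its polynomial degree is already $b$, so $q=\iota_{v_{N-1}}\cdots\iota_{v_1}F$. These $N-1$ linear forms are independent on the chains of $G_0$, and cut out $H_1(G_0;\Q)$. This proves (\ref{value}). The coefficients obtained in this way span $Q(H)$.
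\end{proof}

\section{Unstable classes in every genus}
Our main result is the following.

\begin{theorem}\label{main}
Let $g\geq1$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $k\equiv1\bmod4$ and $k\geq3g+2$.
\item[(b)] $g\geq2$, $k\equiv2\bmod4$ and $k\geq\max(14,4g+2)$.
\end{enumerate}
Then $\Mor_k(g,m)$ is a nonzero subspace of $H_k(\mathbf M^m_g;\Q)_{\mathfrak S_m}$ if and only if $m\geq k-g+1$. Moreover, there are constants $c_g,C_g>0$ such that for all these $k$ and all $m\geq k-g+1$,
$$c_gk^{g-1}\leq\dim\Mor_k(g,m)\leq C_gk^{g-1}.$$
\end{theorem}

The vanishing and the upper bound are in Proposition~\ref{upper}, and the case $g=1$ follows from Proposition~\ref{hairy} and the remark after it. For $g\geq2$ and $m\geq k-g+1$, Propositions~\ref{hairy} and~\ref{phi} give a surjection
\begin{equation}\label{onto}
\Mor_k(g,m)\longrightarrow\mathcal J_{g,n}.
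\end{equation}
So we must construct functionals on $\mathcal J_{g,n}$. The hypotheses of the theorem split into three cases.
\begin{enumerate}
\item In (a) with $k\geq4g-3$, we have $j=0$ and $b$ is even.
\item In (b), we have $j=1$ and $b$ is odd, with $b\geq3$ if $g\geq3$, and $b\geq5$ if $g=2$.
\item In (a) with $k<4g-3$, we have $b=0$ and $j=4s$, with $s\geq1$ and $g\geq4s+5$.
\end{enumerate}
In the first two cases $k=4g-3-j+2b$. The third involves only finitely many $k$ for each $g$.

An orientation of a trivalent graph is equivalent to a choice of cyclic orders at the vertices, up to an even number of reversals \cite{CV}. Our IHX relation then becomes the usual one for Jacobi diagrams. So each ribbon structure $\sigma$ on an oriented trivalent graph has a sign $\sgn(\sigma)$. As in \cite{BN}, the ribbon structures on the three terms of an IHX relation fall into pairs of opposite sign, the two members of a pair contracting to the same ribbon graph. Consequently, the signed sum over $\sigma$ of any quantity which depends only on the contracted ribbon graph and its coefficient respects IHX.

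\begin{prop}\label{planar}
In the first two cases $\mathcal J_{g,n}\neq0$, and its dimension is at least a positive constant, depending on $g$, times $k^{g-1}$.
\end{prop}
\begin{proof}
Let $L=\Q^{g+1}/\Q(1,\ldots,1)$. If $\sigma$ has genus $0$, the boundaries of its $g+1$ faces identify $H_1(G;\Q)$ with $L$, up to the action of $\mathfrak S_{g+1}$. So $q$ determines an element $q_\sigma\in Q(L)_{\mathfrak S_{g+1}}$, and we obtain a map
$$\mathcal J_{g,n}\to Q(L)_{\mathfrak S_{g+1}},\qquad G\otimes q\mapsto\sum_{\sigma\text{ of genus }0}\sgn(\sigma)\,q_\sigma.$$
Take $G$ to be the theta graph if $g=2$, and a $3$-connected planar graph, such as the tetrahedron or a prism, if $g\geq3$. By Whitney's theorem $G$ has just two ribbon structures of genus $0$, which are mirror images. They have the same sign, since $G$ has an even number of vertices, and their identifications with $L$ differ by $-1$. As $b+j$ is even, $G\otimes q$ maps to $\pm2q_\sigma$. The map is therefore onto.

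The invariants of $\mathfrak S_{g+1}$ in $S(L^*)$ form a polynomial ring with generators of degrees $2,\ldots,g+1$. The invariants in $S(L^*)\otimes L$ form a free module over this ring on the gradients of the generators \cite{Sol}, the first of which is a multiple of $\mathcal E$. So $\dim Q(L)_{\mathfrak S_{g+1}}$ is the coefficient of $t^b$ in
$$\frac1{(1-t^2)\cdots(1-t^{g+1})}\quad(j=0),\qquad\qquad\frac{t^2+\cdots+t^g}{(1-t^2)\cdots(1-t^{g+1})}\quad(j=1).$$
These coefficients are positive for the values of $b$ in question, and they grow like $b^{g-1}$.
\end{proof}

In the third case we use ribbon structures of higher genus. Given $\sigma$, choose at each vertex $v$ a half-edge $h$, let $h'$ be the next one in the cyclic order, and put
$$\beta_\sigma=\sum_vp_h\wedge p_{h'}\in\ext^2H_1(G;\Q)^*.$$
Each term is independent of the choice of $h$, because the three forms at $v$ add up to zero. (Up to a constant, $\beta_\sigma$ is the intersection form of the thickened surface.) If $p_1+p_2+p_3+p_4=0$, then $p_1\wedge p_2+p_3\wedge p_4=p_2\wedge p_3+p_4\wedge p_1$. So the two expansions of a $4$-valent ribbon vertex have the same form $\beta_\sigma$. Writing $f(\sigma)$ for the number of faces, we obtain a functional on $\mathcal J_{g,n}$:
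$$w(G\otimes q)=\sum_\sigma\sgn(\sigma)\,3^{f(\sigma)}\,\langle\beta_\sigma^{2s},q\rangle,\qquad q\in\ext^{4s}H_1(G;\Q).$$

We will evaluate $w$ on graphs containing the following piece.

\begin{definition}
Let $U$ consist of three parallel directed strands and $M=4s+2$ chords, attached one after another along the strands. The odd-numbered chords join strands $2$ and $3$, and the even-numbered chords join strands $1$ and $2$. Thus $U$ has six legs and rank $4s$. Let $q$ be a generator of $\ext^{4s}H_1(U;\Q)$.
\end{definition}

A ribbon structure $\sigma$ on $U$ is a choice of left or right at each end of each chord, and its sign has a factor $-1$ for each choice of right. It defines an endomorphism $U_\sigma$ of $\mathfrak{gl}_3^{\otimes3}$. Each chord in turn acts on its two tensor factors by $\sum_{u,v}E_{uv}\otimes E_{vu}$, the matrix units multiplying from the chosen sides. Put
$$\rho=\sum_\sigma\sgn(\sigma)\,\langle\beta_\sigma^{2s},q\rangle\,U_\sigma.$$
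This operator commutes with the adjoint action. A vertex next to a leg contributes zero to $\beta_\sigma$ on $H_1(U)$, so the two choices there combine to a commutator. Hence $\rho$ may be regarded as an endomorphism of $\mathfrak{sl}_3^{\otimes3}$.

Let $Y$ be a Jacobi diagram with three incoming and three outgoing legs, possibly disconnected, but without closed components. Using the bracket and the trace form, it also defines an endomorphism of $\mathfrak{sl}_3^{\otimes3}$. Joining the legs of $U$ and $Y$ gives a connected trivalent graph $U\cup Y$. The vertices of $Y$ contribute zero to $\beta_\sigma$ on $H_1(U)$. So the usual expansion of the $\mathfrak{gl}_3$ weight system over ribbon structures \cite{BN} gives
\begin{equation}\label{closure}
w\big((U\cup Y)\otimes q\big)=\pm\tr(\rho\,Y).
\end{equation}

The vectors of weight $(3,-1,-2)$ in $\mathfrak{sl}_3^{\otimes3}$ are spanned by the three tensors having one factor $E_{12}$ and two factors $E_{13}$. In this basis the highest weight vectors form the plane $R=\{x\in\Q^3:x_1+x_2+x_3=0\}$.

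\begin{lemma}\label{trace}
The trace of $\rho$ on $R$ is nonzero.
\end{lemma}
\begin{proof}
On $R$, a chord acts as the identity if both of its ends are left, as the transposition of its two strands if both are right, and as zero otherwise. So only the ribbon structures given by one sign $\epsilon_i$ for each chord contribute, where $+$ means left. All of these have $\sgn(\sigma)=1$.

Let $a=(1,-1,0)$ and $a'=(0,1,-1)$, with the standard inner product. Put $\alpha_i=a$ for even $i$ and $\alpha_i=a'$ for odd $i$. A cycle in $U$ is determined by its coefficients $\eta_1,\ldots,\eta_M$ on the chords, and these are subject only to $\sum\eta_i\alpha_i=0$. Up to a common sign, the flow which chord $i$ delivers to the three strands is $\eta_i\alpha_i$, and the flow arriving along the strands is $\sum_{l<i}\eta_l\alpha_l$. Thus, up to an overall sign, $\beta_\sigma$ is the restriction to $H_1(U)$ of
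$$\beta_\epsilon=\sum_{l<i}\epsilon_i\,(\alpha_i,\alpha_l)\,\eta_i\wedge\eta_l.$$

Let $\mathcal F$ be the exterior algebra on $a$ and $a'$. A vector $\alpha$ acts on it by multiplication, and also by the contraction $\iota_\alpha$ defined by the inner product. Put $c_i=\alpha_i+\epsilon_i\iota_{\alpha_i}$. Treating the $\eta_i$ as odd variables, induction on the number of factors gives Wick's formula
$$(1+\eta_Mc_M)\cdots(1+\eta_1c_1)\cdot1=\exp\Big(\sum_i\eta_i\alpha_i-\beta_\epsilon\Big).$$
Compare the coefficients of $\eta_M\cdots\eta_1\,aa'$. On the right, this coefficient comes from the product of $\beta_\epsilon^{2s}/(2s)!$ with the two linear forms which cut out $H_1(U)$. So $\langle\beta_\sigma^{2s},q\rangle$ is the coefficient of $aa'$ in $c_M\cdots c_1\cdot1$, up to a nonzero factor independent of $\epsilon$.

Now sum over $\epsilon$. Let $\tau=(12)$ and $\tau'=(23)$, and define operators on $R\otimes\mathcal F$ by
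$$A=(1+\tau)\,a+(1-\tau)\,\iota_a,\qquad A'=(1+\tau')\,a'+(1-\tau')\,\iota_{a'}.$$
(Operators of this kind are familiar from Sergeev's duality for the queer Lie superalgebra \cite{Ser}.) Up to a fixed nonzero factor, $\rho(u)$ is the coefficient of $aa'$ in $(AA')^{2s+1}u$. For $u,v\in R$ we compute
\begin{align*}
AA'(u+v\,aa')={}&-(1-\tau)\big[(1+\tau')u+3(1-\tau')v\big]\\
&+(1+\tau)\big[(1+\tau')u-(1-\tau')v\big]\,aa'.
\end{align*}
Take the basis $u_0=(1,-1,0)$, $u_1=(0,1,-1)$ of $R$, and put $z=-3u_0+(u_0+2u_1)\,aa'$. The formula gives
$$AA'u_0=z,\qquad AA'u_1=0,\qquad AA'z=-6z.$$
So, up to the same factor, $\rho(u_0)=6^{2s}(u_0+2u_1)$ and $\rho(u_1)=0$. This map has trace $6^{2s}$.
\end{proof}

\begin{lemma}\label{small}
There is a diagram $Y$ with at most four trivalent vertices such that $\tr(\rho\,Y)\neq0$.
\end{lemma}
\begin{proof}
Naming the representations of $\mathfrak{sl}_3$ by their dimensions, we have the standard decomposition
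$$\mathbf8^{\otimes3}=\mathbf{64}+2(\mathbf{35}+\overline{\mathbf{35}})+6\cdot\mathbf{27}+4(\mathbf{10}+\overline{\mathbf{10}})+8\cdot\mathbf8+2\cdot\mathbf1,$$
where $\mathbf{35}$ has highest weight $(3,-1,-2)$. Let $\varepsilon\in\Q[\mathfrak S_3]$ be the central idempotent of the two-dimensional representation. It is the identity on $R$. It kills the summand $\mathbf{64}$, which is symmetric, and the two invariants, which are symmetric and alternating respectively. Let $\Omega$ be the sum of the three diagrams with a single chord. From the values of the Casimir element, $\Omega$ acts as $3$, $-1$, $-3$, $-6$ on $\mathbf{35}$, $\mathbf{27}$, $\mathbf{10}$, $\mathbf8$ respectively, and likewise on their duals. Therefore
$$Z=\varepsilon\,(\Omega+1)(\Omega+3)(\Omega+6)$$
is a nonzero multiple of the projection onto $2(\mathbf{35}+\overline{\mathbf{35}})$.

Transposing all three matrices exchanges $\mathbf{35}$ with $\overline{\mathbf{35}}$, and left with right. The latter exchange preserves $\sgn(\sigma)$ and $\beta_\sigma^{2s}$, so transposition commutes with $\rho$. Hence $\mathbf{35}$ and $\overline{\mathbf{35}}$ contribute equally to $\tr(\rho Z)$, which is nonzero by Lemma~\ref{trace}.

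It remains to write $Z$ using diagrams with at most four trivalent vertices. The only terms with more are those of $\varepsilon\Omega^3$, which have six. A diagram with six legs and six trivalent vertices contains a cycle, that is, a wheel with $l\leq6$ spokes. By IHX, this wheel differs from its symmetrization by diagrams with a shorter cycle. The symmetrized wheel is the polynomial $\tr(\operatorname{ad}x)^l$ on $\mathfrak{sl}_3$. It vanishes for odd $l$. For $l=2$ and $l=4$ it is a multiple of $\tr(x^2)$ and of $\tr(x^2)^2$ respectively, so it can be replaced by edges without vertices. For $l=6$ the wheel is the whole diagram, and its symmetrization is killed by $\varepsilon$. Induction on $l$ completes the proof, any closed components being replaced by scalars.
\end{proof}

\begin{prop}
In the third case $\mathcal J_{g,n}\neq0$.
\end{prop}
\begin{proof}
Choose $Y$ as in Lemma~\ref{small}. Then $U\cup Y$ has at most $8s+8$ vertices, so its rank is at most $4s+5\leq g$. Inserting a bigon in an edge of $Y$ raises the rank by one, and multiplies the endomorphism $Y$ by $\pm6$. So we can arrange that the rank is exactly $g$, and then $w\neq0$ by (\ref{closure}).
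\end{proof}

This completes the proof of Theorem~\ref{main}. We record two further consequences. The first exhibits individual graphs which play the role of Conant's necklaces.

\begin{corollary}\label{explicit}
Let $G$ be the theta graph or a $3$-connected planar trivalent graph, of rank $g$, with any ribbon structure. Choose a spanning tree. Form $X$ by threading $k_e$ beads onto each edge $e$, where $k_e\equiv1\bmod4$ on the tree and $k_e\equiv2\bmod4$ off it, and let $k=\sum k_e$. Then $\Theta_X$ represents a nonzero class in
$$H_k(\mathbf M_g^{k-g+1};\Q)_{\mathfrak S_{k-g+1}}.$$
\end{corollary}
\begin{proof}
The loops of the beads cut the surface into a once-punctured pair of pants for each vertex of $G$, and $k_e-1$ once-punctured annuli along each edge $e$. By the proof of Proposition~\ref{hairy}, $\partial^{2g-2}[\Theta_X]$ is a nonzero multiple of the hairy graph with core $G$ and $n_e=k_e-1$. By (\ref{value}), $\Phi$ takes this graph to a nonzero multiple of $G\otimes\prod p_e^{b_e}$, with every $b_e$ even. Since $G$ has no separating edge, this polynomial is nonzero and nonnegative. Its average over $\mathfrak S_{g+1}$ is therefore nonzero, and the map in the proof of Proposition~\ref{planar} detects it.
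\end{proof}

{\bf Examples:}
\begin{enumerate}
\item The theta graph with $1$, $2$ and $2$ beads gives a nonzero class in $H_5(\mathbf M^4_2;\Q)_{\mathfrak S_4}$.
\item The tetrahedron with one bead on each edge at a given vertex, and two on each remaining edge, gives a nonzero class in $H_9(\mathbf M^7_3;\Q)_{\mathfrak S_7}$.
\end{enumerate}

Let $\mathcal B_{g,b}$ be the space of connected Jacobi diagrams with $g$ loops and $b$ unlabeled legs, modulo antisymmetry and IHX. For $b>0$, its dual consists of primitive weight systems for knots \cite{BN}.

\begin{corollary}\label{jacobi}
Let $g\geq2$, $b\geq0$, $k=4g-3+2b$ and $m\geq k-g+1$. Then $\Mor_k(g,m)$ surjects onto $\mathcal B_{g,b}$.
\end{corollary}
\begin{proof}
Here $j=0$. Send $G\otimes\prod p_e^{b_e}$ to the diagram with $b_e$ legs on the left side of each directed edge $e$. Antisymmetry and IHX for the legs give exactly the linear relations among the $p_e$, and IHX for $G$ is preserved. So this defines a map $\mathcal J_{g,n}\to\mathcal B_{g,b}$. It is onto, since a diagram with two legs at one vertex is zero. Now compose with (\ref{onto}).
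\end{proof}

The same numbering matches Conant's classes, for $g=1$, with the wheels having an even number of spokes.

\section{Comparison with Morita's construction}
Let $(V,\omega)$ be a rational symplectic vector space, with symplectic element $\omega_0\in\ext^2V$.

\begin{definition}\hspace{1em}
\begin{enumerate}
\item Let $\mathfrak a^+(V)$ be the Lie algebra of derivations of positive degree of the tensor algebra on $V$ which kill $\omega_0$. Its part of degree $i\geq1$ is $(V^{\otimes i+2})^{\Z_{i+2}}$ \cite[Proposition 2]{Mor}.
\item Let $\mathfrak c(V)$ be the abelian Lie algebra $(V^{\otimes3})^{\Z_3}\oplus\ext^2V/\Q\omega_0$. Its first summand is $S^3V\oplus\ext^3V$.
\item Let $\pi\colon\mathfrak a^+(V)\to\mathfrak c(V)$ be the identity in degree $1$, the contraction $x_1\otimes x_2\otimes x_3\otimes x_4\mapsto\omega(x_1,x_3)\,x_2\wedge x_4$ in degree $2$, and zero in higher degrees.
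\end{enumerate}
\end{definition}

The map $\pi$ is a surjection of Lie algebras \cite[Theorem 6]{Mor}, and it becomes the abelianization as $\dim V\to\infty$ \cite{MSS}. We indicate this limit by a subscript $\infty$, and primitive elements by $P$. Kontsevich's isomorphism
$$\bigoplus_{g,m}H^v(r\mathcal G^m_g)\cong PH^v(\mathfrak a^+_\infty)^{\mathfrak{sp}}$$
is given on cochains as follows \cite{CV}. Up to a nonzero factor, the characteristic function of an oriented ribbon graph goes to the cochain which places its $v$ arguments at the vertices, contracts with $\omega$ along the edges, and antisymmetrizes.

\begin{prop}\label{compare}
Under Kontsevich's isomorphism and Theorem~\ref{ribbon}, the image of
$$\pi^*\colon PH^*(\mathfrak c_\infty)^{\mathfrak{sp}}\to PH^*(\mathfrak a^+_\infty)^{\mathfrak{sp}}$$
is the direct sum of the spaces $\Mor_k(g,m)$.
\end{prop}
\begin{proof}
A generator of $\Z_4$ changes the sign of $\omega(x_1,x_3)\,\omega(x_2,x_4)$. So the contraction defining $\pi$ in degree $2$ takes values in the kernel of $\omega\colon\ext^2V\to\Q$, and we identify $\ext^2V/\Q\omega_0$ with this kernel. Then $\mathfrak c(V)$ is a direct summand of $V^{\otimes3}\oplus V^{\otimes2}$. By Weyl's invariant theory, its invariant cochains are spanned by antisymmetrized complete contractions. These are indexed by graphs with cyclically ordered trivalent vertices and with bivalent vertices, and the connected graphs span the primitive part.

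Composing such a contraction with $\pi$ leaves the trivalent vertices alone. It replaces each bivalent vertex by a $4$-valent vertex whose first and third half-edges are joined, which is a bead. So the pullback is a nonzero multiple of the cochain corresponding to $\Theta_X$ for a beaded graph $X$, and every beaded graph occurs.
\end{proof}

\end{document}
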